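\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hf}{Hf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\begin{center}
{\LARGE\bf Skew Invariant Theory of Truncated Symplectic\\[3pt]
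Current Groups, Centralizers and Dual Pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

This paper determines what becomes of the fundamental theorem of skew invariant theory when the auxiliary vector space carries a linear operator.

Fix a complex symplectic space $(V,\eps)$ of dimension $2n\geq 2$ and a finite dimensional space $W$. Thompson \cite{Th} showed, by an argument he attributes to De Concini and Procesi, that the $\Sp(V)$ invariants in $\Lambda(V\otimes W)$ have quadratic generators $L_{ij}$, subject only to the relations $P_{n+1}=0$. Here $P_k$ is the sum, over all pairings of $2k$ indices, of the corresponding products of $k$ generators.

Now give $W$ an arbitrary endomorphism $T$. The current group $\Sp_{2n}(\CC[t])$ then acts on $V\otimes W$ through
\[
G=\Sp(V\otimes\CC[T]).
\]
This is $\Sp(V)$ when $T=0$, and it is not reductive unless $T$ is diagonalizable. Theorem \ref{main} gives generators and relations for $\Lambda(V\otimes W)^G$ for every $n$ and every $(W,T)$. Let $f_1\mid\dots\mid f_g$ be the invariant factors of $T$. The generators are still quadratic: they are the coefficients of polynomials $L_{ij}(t)$, $i\leq j$, of degree less than $\deg f_i$. The relations say that
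\[
P_k(i_1,\dots,i_{2k})\equiv 0 \pmod{f_{i_1}f_{i_2}\cdots f_{i_{k-n}}},
\qquad i_1\leq\dots\leq i_{2k},\quad n<k\leq nr+1,
\]
where $r$ is the size of the largest Jordan block. Every degree $k$ in this range is needed. The case $T=0$ is Thompson's theorem.

Three consequences are drawn in section \ref{apps}. The Hilbert series of the invariants is a product of those for $T=0$ (Theorem \ref{char}). The dual pair of symplectic groups in \cite{Th} extends to a non-reductive pair with the double commutant property (Theorem \ref{howe}). For commuting vectors one gets the ideal of the principal component of every jet scheme of a Pfaffian variety (Theorem \ref{jets}).

One would like to replace $\CC[T]$ by any finite dimensional commutative algebra $A$. Theorem \ref{sharp} shows that this cannot be done. If $A$ is not generated by one element, the degrees of the generators admit no bound independent of the module $W$. So the main theorem covers exactly those algebras for which such a bound exists.

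The closest earlier results concern $W=(\CC[t]/t^r)^g$. Linshaw and Song proved both fundamental theorems in the limit $r=\infty$, that is for arc spaces, in every characteristic \cite{LS1}, and applied them to anticommuting variables in \cite{LS2}. For finite $r$, Linshaw, Schwarz and Song \cite{LSS} treated commuting vectors when the classical quotient is smooth or a complete intersection, which means $g\leq 2n+2$. The finite case is not a formal consequence of the limit. For $\mathrm{SL}_3$ on six vectors the first fundamental theorem holds for arcs and fails for every finite $r\geq2$ \cite{LSS}. Also, the limit needs only the relations with $k=n+1$.

To find the generators I trade the non-reductive group for a reductive group acting on a normal variety. This idea comes from the proof of Vust's theorem by Kraft and Procesi \cite{KP}; see \cite{LX} for nilpotent elements of the other classical Lie algebras. The variety used here is the symplectic version of theirs, with which Ohta \cite{O} proved that closures of classes of self-adjoint nilpotent operators are normal. For Jordan blocks of equal size the statement about generators can be had by combining \cite{KP} and \cite{O}. The main new points are the treatment of unequal blocks, by placing vectors at all the vertices of the Kraft--Procesi chain, and the determination of the relations, which rests on a change of local coordinate (Lemma \ref{pole}). The argument applies to the centralizer of any nilpotent self-adjoint operator (Theorem \ref{cent}). All results are over $\CC$.

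\section{Hafnians and the $P_k$ Relations}

The hafnian $\Hf(y)$ of a symmetric matrix $y$ over a commutative ring is the sum of $\prod y_{cc'}$ over all partitions of the index set into pairs $\{c,c'\}$. It is $1$ for the empty matrix and $0$ for a matrix of odd size. The subhafnians of $y$ are the hafnians of its principal submatrices $y_C$, including $y$ itself. Expanding products gives
\begin{equation}\label{add}
\Hf(y+z)=\sum_C \Hf(y_C)\Hf(z_{C^c}).
\end{equation}

\begin{definition}
For a symmetric $g\times g$ matrix $\ell$ and a sequence $I=(i_1\leq\dots\leq i_{2k})$ in $\{1,\dots,g\}$ set
\[
P_k(I)=\Hf\big((\ell_{i_ci_{c'}})_{1\leq c,c'\leq 2k}\big).
\]
\end{definition}

Expansion along the first index shows that each $P_{k+1}$ lies in the ideal generated by the $P_k$.

By \emph{anticommuting vectors} I mean vectors whose coordinates are the free generators of an exterior algebra. The following known result is our starting point.

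\begin{theorem}\label{base}
(\cite{Th}, Proposition 2.2 and Theorems 2.3 and 2.4.) The $\Sp(V)$ invariants of anticommuting vectors $\psi_1,\dots,\psi_g$ in $V$ are generated by the entries of the symmetric matrix $\eps(\psi_i,\psi_j)$. The ideal of relations is generated by the $P_{n+1}(I)$. The multigraded Hilbert series is the sum of Schur functions
\[
\chi(x_1,\dots,x_g)=\sum_\mu s_\mu(x_1,\dots,x_g)
\]
over the partitions whose parts are even and at most $2n$. The space of invariants is the irreducible representation of $\Sp_{2g}$ with highest weight $(n,\dots,n)$.
\end{theorem}

\begin{definition}
Let $B$ be a commutative $\CC$-algebra, let $N\geq0$, and let $y$ be a symmetric $2k\times 2k$ matrix over $B((t))$. Call $y$ \emph{$N$-bounded} if all its subhafnians lie in $t^{-N}B[[t]]$. For $h\in t\,\CC[t]$ define $R_d(y;h)\in B$ by
\[
\sum_{d\geq0}R_d(y;h)\,\tau^d=\Hf\Big(\sum_{m\geq0}\tau^m\Res\,(h^m y\,dt)\Big),
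\]
where residues are taken at $t=0$, entry by entry.
\end{definition}

\begin{lemma}\label{pole}
Let $y^-$ be the polar part of $y$.
\begin{enumerate}
\item The matrix $y$ is $N$-bounded if and only if $y^-$ is, and $\Hf(y^-)=\sum_d R_d(y;t)\,t^{-k-d}$.
\item If $y$ is $N$-bounded and $k+d>N$, then $R_d(y;h)=0$ for every $h\in t\,\CC[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{add}), adding a symmetric matrix over $B[[t]]$ preserves $N$-boundedness. Since $y^-=\sum_{m\geq0} t^{-m-1}\Res(t^my\,dt)$, the first statement follows. It implies the second for $h=t$.

For $h$ of bounded degree, $R_d(y;h)$ is a polynomial in the coefficients of $h$, so we may assume $h'(0)\neq0$. Then $z=h(t)$ is a local coordinate. Write $y\,dt=\tilde y(z)\,dz$. A subhafnian of $\tilde y$ is a subhafnian of $y$ times a power of the unit $dt/dz$, so $\tilde y$ is $N$-bounded over $B((z))$. Residues do not depend on the coordinate, hence $R_d(y;h)=R_d(\tilde y;z)=0$.
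\end{proof}

\section{Self-Adjoint Operators and a Complete Intersection}\label{geom}

\subsection{Normal Forms}

Let $(U,\omega)$ be symplectic of dimension $2N$, and let $a$ be self-adjoint, $\omega(au,v)=\omega(u,av)$. We use the classification of pairs of alternating forms \cite{S}: $U$ is an orthogonal sum of spaces $V_{\alpha,j}\otimes\CC[t]/(t-\alpha)^j$ with $V_{\alpha,j}$ symplectic, where $a$ acts as $t$ and $\omega$ is the coefficient of $(t-\alpha)^{j-1}$ in the extended form.

In particular, the Jordan form of $a$ determines its $\Sp(U)$ class. Its centralizer in $\Sp(U)$ is an extension of $\prod\Sp(V_{\alpha,j})$ by a unipotent group, and so is connected.

Record the Jordan form in the vector $\mm$ with the integer coordinates
\[
m_{\alpha,j}=\tfrac12\dim\big(\ker(a-\alpha)^j/\ker(a-\alpha)^{j-1}\big),
\qquad \alpha\in\CC,\ j\geq1.
\]
They sum to $N$. The space of intertwiners between two such operators has dimension $4\,\mm\cdot\mm'$, so the $\GL(U)$ class of $a$ has dimension $4(N^2-|\mm|^2)$. The map $\mathrm{ad}\,a$ interchanges skew-adjoint and self-adjoint operators. Its two restrictions are, up to sign, transposes for the trace form, so they have equal rank. Hence
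\begin{equation}\label{class}
\dim \Sp(U)\cdot a=2(N^2-|\mm|^2).
\end{equation}

\subsection{The Chain of a Nilpotent Operator}

Suppose now that $a^r=0$, and let $H$ be the centralizer of $a$ in $\Sp(U)$. For $0\leq s\leq r$ set
\[
U_s=U/\ker a^{r-s},\qquad \omega_s(u,v)=\omega(a^{r-s}u,v),\qquad \dim U_s=2N_s .
\]
These are symplectic spaces on which $H$ acts, with $U_0=0$ and $U_r=U$. The differences $n_s=N_s-N_{s-1}$ satisfy $n_1\leq\dots\leq n_r$, because $2n_s$ counts the Jordan blocks of size greater than $r-s$.

\begin{definition}
Let $K=\prod_{s=1}^r\Sp(U_s)$ act on $M=\bigoplus_{s=1}^{r-1}\Hom(U_{s+1},U_s)$. For $X=(X_s)\in M$ let $X_s^*$ be the adjoint of $X_s$, and put $X_0=0$. The subscheme $Z\subset M$ is defined by
\[
\mu_s:=X_sX_s^*-X_{s-1}^*X_{s-1}=0,\qquad 1\leq s\leq r-1 .
\]
Its open subset where every $X_s$ is surjective is $Z^\circ$.
\end{definition}

The projections $U_{s+1}\to U_s$ have adjoints induced by $a$. They form a point $X^\circ$ of $Z^\circ$.

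The next proposition belongs to the circle of ideas of \cite{KP,O}. I include a proof because we need to know that the complement of $Z^\circ$ contains no divisor.

\begin{proposition}\label{Z}
The set $Z^\circ$ is the $K$ orbit of $X^\circ$, with stabilizer $H$. The scheme $Z$ is a normal complete intersection, and $Z\setminus Z^\circ$ has codimension at least two. Consequently
\[
\CC[K/H]=\CC[M]/(\mu_1,\dots,\mu_{r-1}).
\]
\end{proposition}

\begin{proof}
Each $\mu_s$ is self-adjoint, so there are $\kappa=\sum_{s<r}\binom{2N_s}{2}$ equations. Put $D=\dim M-\kappa$.

\emph{The open orbit.} The equation $\mu_s=0$ says that
\begin{equation}\label{pull}
\omega_{s+1}(X_s^*u,X_s^*v)=\omega_{s-1}(X_{s-1}u,X_{s-1}v),\qquad u,v\in U_s .
\end{equation}
Given $X_1,\dots,X_{s-1}$, the injective maps $X_s^*$ satisfying (\ref{pull}) form one $\Sp(U_{s+1})$ orbit, by Witt's theorem. Hence $K$ is transitive on $Z^\circ$. An element of $K$ fixing $X^\circ$ is determined by its last component, which commutes with $(X^\circ_{r-1})^*X^\circ_{r-1}=a$. Every element of $H$ occurs, so the stabilizer is $H$.

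The differential of $X_s\mapsto X_sX_s^*$ maps onto the self-adjoint operators when $X_s$ is surjective. The equations are triangular, so $Z$ is smooth of dimension $D$ along $Z^\circ$.

\emph{A rank estimate.} Let $\Xi$ be the space of tuples $\xi=(\xi_1,\dots,\xi_{r-1})$ of self-adjoint operators on the $U_s$, and put $\xi_r=0$. Consider the quadratic form
\[
Q_\xi(X)=\sum_{s=1}^{r-1}\Tr(\xi_s\mu_s)=\sum_{s=1}^{r-1}\Tr\big(X_s^*(\xi_sX_s-X_s\xi_{s+1})\big).
\]
Let $\Xi_\rho$ be the set of $\xi\neq0$ for which $Q_\xi$ has rank $\rho$. I claim that
\begin{equation}\label{est}
\dim\Xi_\rho\leq\rho/2-3
\end{equation}
whenever $\Xi_\rho$ is not empty.

Let $\mm^s$ be the Jordan vector of $\xi_s$, with $\mm^0=0$. The radical of $Q_\xi$ consists of the tuples of intertwiners, so
\[
\rho=4\sum_{s=1}^{r-1}(N_sN_{s+1}-\mm^s\cdot\mm^{s+1}).
\]
Suppose the $\xi_s$ have $\nu$ distinct non-zero eigenvalues in all. Letting these vary, with the Jordan types fixed, divides $\Xi\setminus\{0\}$ into finitely many strata. By (\ref{class}) the stratum of $\xi$ has dimension at most $\delta=\nu+2\sum_{s=1}^{r-1}(N_s^2-|\mm^s|^2)$.

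Write $\mm^s=N_s\ee+\dd^s$, where $\ee$ is the unit vector with index $(\alpha,j)=(0,1)$. Then $\dd^0=\dd^r=0$ and $\ee\cdot\dd^s\leq0$. Using $|\mm^r|^2=N_r^2$ we find
\begin{align*}
\rho/2-\delta&=\sum_{s=1}^r\big(|\mm^s-\mm^{s-1}|^2-n_s^2\big)-\nu\\
&=\sum_{s=1}^r|\dd^s-\dd^{s-1}|^2+2\sum_{s=1}^{r-1}(n_s-n_{s+1})\,\ee\cdot\dd^s-\nu .
\end{align*}
In the last line the second sum is non-negative. Each coordinate in which some $\dd^s$ is non-zero contributes at least $2$ to the first sum. Since $\xi\neq0$, such coordinates include $(0,1)$ and at least $\max(\nu,1)$ others. So $\rho/2-\delta\geq2+2\max(\nu,1)-\nu\geq3$, which proves (\ref{est}).

\emph{Counting points.} In symplectic bases $Z$, $Z\setminus Z^\circ$ and the $\Xi_\rho$ are defined over $\mathbb{Z}[1/2]$. Fix an odd prime $p$ so large that their reductions modulo $p$ have the same dimensions as over $\CC$, and let $q$ run over the powers of $p$. By Lang and Weil \cite{LW}, a scheme of finite type over $\FF_p$ has dimension at most $d$ exactly when it has $O(q^d)$ points over $\FF_q$.

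For a non-trivial additive character $\theta$ of $\FF_q$,
\[
|Z(\FF_q)|=q^{-\kappa}\sum_{\xi\in\Xi(\FF_q)}\ \sum_{X\in M(\FF_q)}\theta(Q_\xi(X)).
\]
The inner Gauss sum has absolute value $q^{\dim M-\rho/2}$. The term $\xi=0$ contributes $q^D$, so (\ref{est}) gives
\[
|Z(\FF_q)|=q^D+O(q^{D-3}).
\]

To count $Z^\circ(\FF_q)$, choose the $X_s^*$ in turn. The form on the right of (\ref{pull}) has rank $2N_{s-1}$ and a radical of dimension $2n_s$. So we must choose a symplectic frame of $2N_{s-1}$ vectors in $U_{s+1}$, and then $2n_s$ independent, mutually orthogonal vectors in its orthogonal complement. That complement has dimension $2b$, where $b=n_s+n_{s+1}\geq2n_s$. The number of choices is
\[
\prod_{j=b+1}^{N_{s+1}}q^{2j-1}(q^{2j}-1)\prod_{i=0}^{2n_s-1}(q^{2b-i}-q^i)
=q^{4N_sN_{s+1}-\binom{2N_s}{2}}\big(1+O(q^{-2})\big).
\]
Thus $|Z^\circ(\FF_q)|=q^D+O(q^{D-2})$, and subtracting gives $\dim(Z\setminus Z^\circ)\leq D-2$.

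Every component of $Z$ has dimension at least $D$. So $Z$ is a complete intersection in which $Z^\circ$ is dense, and it is smooth in codimension one. It is normal by Serre's criterion, and regular functions on $Z^\circ$ extend to $Z$.
\end{proof}

\section{Skew Invariant Theory}

\subsection{Invariants of a Centralizer}

Keep $U$, $a$ and $H$ as above, with $a^r=0$. Fix integers $1\leq r_1\leq\dots\leq r_g\leq r$, and let
\[
\Lambda=\Lambda(U_{r_1}^*\oplus\dots\oplus U_{r_g}^*)
\]
be the algebra of coordinates of anticommuting vectors $\psi_i$ in $U_{r_i}$. The elements
\[
L_{ij,m}=\omega(a^{r-1-m}\psi_i,\psi_j),\qquad 0\leq m<\min(r_i,r_j),
\]
are well defined, $H$ invariant and symmetric in $i,j$. Let $S$ be the polynomial ring on corresponding symbols $\ell_{ij,m}=\ell_{ji,m}$, and let $\phi:S\to\Lambda^H$ send $\ell_{ij,m}$ to $L_{ij,m}$. Form $P_k(I)\in S[t]$ from the matrix $\ell_{ij}(t)=\sum_m\ell_{ij,m}t^m$.

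\begin{definition}
A \emph{diagram} is a finite graph with edges coloured by $1,\dots,r$ and with two kinds of vertices. A univalent vertex has a mark $i\in\{1,\dots,g\}$ and lies on an edge of colour $r_i$. A bivalent vertex joins edges of consecutive colours $s$ and $s+1$. Let $\mathcal D$ be the vector space with basis the isomorphism classes of diagrams.

A \emph{$P_j$ sum of colour $s$} is obtained by cutting $j$ edges of colour $s$ in a diagram and summing over all ways of rejoining the $2j$ loose ends in pairs. Let $\mathcal P\subset\mathcal D$ be spanned by the $P_{N_s+1}$ sums of colour $s$, for all $s$. It contains the $P_j$ sums of colour $s$ for every $j>N_s$.
\end{definition}

Regard each $U_s$ as a purely odd super vector space. Then $\omega_s$ is symmetric in the graded sense, $M=\bigoplus U_s\otimes U_{s+1}$ is even, and $\Lambda$ is an algebra of polynomial functions. With the Koszul sign rule, contractions obey the same rules as for orthogonal spaces. This convention changes the $L_{ij,m}$ by at most one common sign, which does not affect homogeneous relations.

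Place $\psi_i$ at each vertex marked $i$, place $X_s$ at each vertex between colours $s$ and $s+1$, and contract along the edges with the forms $\omega_s$. This gives an exact sequence
\begin{equation}\label{ev}
0\longrightarrow\mathcal P\longrightarrow\mathcal D
\stackrel{\mathrm{ev}}{\longrightarrow}(\CC[M]\otimes\Lambda)^K\longrightarrow0 .
\end{equation}
To see this, polarize. The multilinear invariants form a tensor product, over the colours, of spaces of $\Sp(U_s)$ invariants in tensor powers of $U_s^*$. By the multilinear part of Theorem \ref{base}, each factor is spanned by the pairings of the slots, and its relations are spanned by the $P_{N_s+1}$ sums. Taking coinvariants under permutations of like vertices is exact, and gives (\ref{ev}).

The components of a diagram are paths and cycles. Define $\pi:\mathcal D\to S$, multiplicatively on components, by sending every cycle to zero and
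\begin{equation}\label{pi}
\text{a path from $i$ to $j$ with $v$ bivalent vertices}\ \longmapsto\ \ell_{ij,m},
\qquad m=\tfrac12(r_i+r_j-v)-1 .
\end{equation}
Here $\ell_{ij,m}=0$ for $m<0$, while $m<\min(r_i,r_j)$ because $v\geq|r_i-r_j|$. The map $\pi$ is onto, as one sees from the path whose colours descend from $r_i$ to $m+1$ and then ascend to $r_j$.

\begin{proposition}\label{kernel}
The homomorphism $\phi$ is surjective, and its kernel is $\pi(\mathcal P)$.
\end{proposition}

\begin{proof}
Evaluation at $X^\circ$ identifies $(\CC[K/H]\otimes\Lambda)^K$, the space of equivariant maps $K/H\to\Lambda$, with $\Lambda^H$. By Proposition \ref{Z} and the reductivity of $K$, it therefore gives a surjection
\[
\mathrm{res}:(\CC[M]\otimes\Lambda)^K\longrightarrow\Lambda^H .
\]
The kernel is obtained from $\bigoplus_s(\End(U_s)^*\otimes\CC[M]\otimes\Lambda)^K$ by substituting $\mu_s$ for the extra variable. As for (\ref{ev}), these invariants are spanned by contractions, now with one extra vertex having two slots of colour $s$. Hence $\ker(\mathrm{res})=\mathrm{ev}(\mathcal Q)$, where $\mathcal Q$ is spanned by
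\begin{enumerate}
\item differences of two diagrams, one obtained from the other by changing three successive colours $s,s+1,s$ into $s,s-1,s$, and
\item diagrams containing the successive colours $1,2,1$.
\end{enumerate}
In a cycle of length two, the first and last of the three edges coincide.

At $X^\circ$ a step down in colour is a projection, and a step up is induced by $a$. A cycle therefore evaluates, up to sign, to the trace of a positive power of $a$ on some $U_s$, which is zero. A path from $i$ to $j$ with $u$ steps up evaluates to $\omega(a^{r-r_j+u}\psi_i,\psi_j)$. Since $2u-v=r_j-r_i$, this is $L_{ij,m}$ with $m$ as in (\ref{pi}), or zero if $m<0$. Thus $\mathrm{res}\circ\mathrm{ev}=\phi\circ\pi$. It follows that $\phi$ is onto and that $\ker\phi=\pi(\mathcal P+\mathcal Q)$.

Finally, $\pi(\mathcal Q)=0$. The change in 1 preserves cycles, and it preserves the ends and lengths of paths. A path containing $1,2,1$ has $v\geq(r_i-1)+2+(r_j-1)$, so that $m<0$.
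\end{proof}

Write $x_+=\max(x,0)$. For $I=(i_1\leq\dots\leq i_{2k})$ and $1\leq s\leq r$ put
\[
e_s(I)=ks-N_s-\sum_{c=1}^{2k}(s-r_{i_c})_+ .
\]

\begin{theorem}\label{cent}
The algebra $\Lambda^H$ is generated by the $L_{ij,m}$. The ideal of relations is generated by the coefficients of $t^m$, $m<e_s(I)$, in the polynomials $P_k(I)$, for all $s$, $k$ and $I$. Those with $k\leq N_s+1$ suffice.
\end{theorem}

\begin{proof}
The case $r=1$ is Theorem \ref{base}, so let $r\geq2$. By Proposition \ref{kernel} we have to compute $\pi$ on a $P_j$ sum of colour $s$.

Cut the $j$ edges. The components without loose ends contribute a common factor, which we omit. The others are $2k$ \emph{tails}, each running from a marked vertex to a loose end, and $d$ \emph{arcs}, each joining two loose ends, where $k+d=j$. Let tail $c$ have mark $i_c$ and, read from its marked vertex, $u_c$ steps up. Then
\begin{equation}\label{ups}
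u_c\geq(s-r_{i_c})_+,
\end{equation}
and the tail has $2u_c+r_{i_c}-s$ bivalent vertices. Arc $b$ has $2p_b$ bivalent vertices for some $p_b\geq1$. Set
\[
y_{cc'}=t^{u_c+u_{c'}-s}\,\ell_{i_ci_{c'}}(t).
\]
By (\ref{pi}), a path made of tails $c,c'$ and a set of arcs has image $\Res(y_{cc'}\prod t^{p_b}\,dt)$, the product being over the arcs used.

For $h_1,\dots,h_d\in t\,\CC[t]$, let $F(h_1,\dots,h_d)$ be the sum, over the rejoinings which create no cycle, of the product over the $k$ resulting paths of $\Res(y_{cc'}\prod h_b\,dt)$. The image of our $P_j$ sum is $F(t^{p_1},\dots,t^{p_d})$. The form $F$ is symmetric and multilinear. Once the tails have been paired and the number of arcs on each path has been chosen, the arcs can be ordered and oriented in $2^d d!$ ways. Therefore
\begin{equation}\label{F}
F(h,\dots,h)=2^d\,d!\;R_d(y;h).
\end{equation}
If $k=0<d$, both sides are zero.

Let $J_0$ be generated by the stated coefficients with $k\leq N_s+1$. Take $j=N_s+1$ and work over $B=S/J_0$. The subhafnian of $y$ on a set $C$ of $2k'$ tails, with marks $I_C$, is
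\[
t^{\sum_{c\in C}u_c-k's}\,P_{k'}(I_C).
\]
Since $k'\leq N_s+1$, we have $P_{k'}(I_C)\in t^{e_s(I_C)}B[[t]]$. By (\ref{ups}) the matrix $y$ is $N_s$-bounded. Lemma \ref{pole}(2) and (\ref{F}) show that $F(h,\dots,h)=0$ for all $h$, so $F=0$ by polarization. Hence $\ker\phi\subset J_0$.

It remains to see that all the stated coefficients are relations. Given $s$ and $I$, take monotone tails, so that (\ref{ups}) is an equality, and work over $B=S/\ker\phi$. Take any $2k'$ of these tails, forming a set $C$, together with $d$ arcs having $p_b=1$; such arcs exist as $r\geq2$. If $k'+d>N_s$, the resulting sum lies in $\mathcal P$, so $R_d(y_C;t)=0$ by (\ref{F}). By Lemma \ref{pole}(1), $y^-$ and then $y$ are $N_s$-bounded. In particular $\Hf(y)\in t^{-N_s}B[[t]]$, which says that $P_k(I)\in t^{e_s(I)}B[[t]]$.
\end{proof}

\begin{remark}
For $g=1$ and $r_1=r$ the relations say that $\ell_{11}(t)^k$ vanishes to order $\sum_s(k-n_s)_+$. Ideals of this shape were found by B.~Feigin and E.~Feigin \cite{FF} as the defining ideals of fusion products of $\mathfrak{sl}_2$ modules.
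\end{remark}

\subsection{The Fundamental Theorem}

Let $T$ be any endomorphism of $W\neq0$. Let $f_1\mid\dots\mid f_g$ be its monic, non-constant invariant factors, and let $r$ be the size of its largest Jordan block. Put $A=\CC[T]$. The group $G=\Sp(V\otimes A)$ of $A$-linear automorphisms preserving the $A$-valued extension of $\eps$ acts on $V\otimes W=(V\otimes A)\otimes_AW$. It is connected, with Lie algebra $\mathfrak{sp}(V)\otimes A$.

As a $G$ module, $V\otimes W$ is dual to $V\otimes W^*$, and $W^*\cong\bigoplus_i\CC[t]/(f_i)$. So $\Lambda(V\otimes W)$ is the algebra of coordinates of anticommuting vectors $\psi_i(t)$ in $V\otimes\CC[t]/(f_i)$. We write these as polynomials of degree less than $\deg f_i$.

\begin{definition}
For $i\leq j$ let $L_{ij}(t)=L_{ji}(t)$ be the remainder of $\eps(\psi_i(t),\psi_j(t))$ on division by $f_i$. Its coefficients are $G$ invariant. Let $S$ now be the polynomial ring on the coefficients of generic polynomials $\ell_{ij}(t)=\ell_{ji}(t)$, $i\leq j$, of degree less than $\deg f_i$. Form $P_k(I)\in S[t]$ from this matrix.
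\end{definition}

\begin{lemma}\label{shift}
Let $\ell$ be a symmetric $g\times g$ matrix over a commutative $\CC[t]$-algebra, and fix $k_0$. The condition
\begin{equation}\label{div}
f_{i_1}\cdots f_{i_{k-n}}\ \text{ divides }\ P_k(I)\qquad\text{for all $I$ with } n<k\leq k_0
\end{equation}
depends only on the classes of the $\ell_{ij}$ modulo $f_{\min(i,j)}$.
\end{lemma}

\begin{proof}
Suppose $\ell$ satisfies (\ref{div}), add a symmetric matrix $z$ with $f_{\min(i,j)}\mid z_{ij}$, and expand by (\ref{add}). In a term with $|C|=2k'$, the first factor is divisible by a product of $(k'-n)_+$ of the $f_{i_c}$, taken from distinct positions in $C$. The second is divisible by a product of $k-k'$ of them, from distinct positions outside $C$. This makes at least $k-n$ positions. As the $f_i$ form a divisibility chain, the term is divisible by $f_{i_1}\cdots f_{i_{k-n}}$.
\end{proof}

\begin{theorem}\label{main}
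({\bf The fundamental theorem for a space with an operator.}) The substitution $\ell_{ij}(t)\mapsto L_{ij}(t)$ induces an isomorphism
\[
S/J\ \cong\ \Lambda(V\otimes W)^G ,
\]
where $J$ is generated by the coefficients of the remainders of
\[
P_k(i_1,\dots,i_{2k})\quad\text{on division by}\quad f_{i_1}\cdots f_{i_{k-n}},
\]
for $1\leq i_1\leq\dots\leq i_{2k}\leq g$ and $n<k\leq nr+1$. Every homogeneous generating set of $J$ has an element of each degree $n+1,\dots,nr+1$.
\end{theorem}

\begin{proof}
The relations hold. Indeed, for each value of $t$ the matrix $\eps(\psi_i(t),\psi_j(t))$ satisfies $P_k=0$ for all $k>n$, by Theorem \ref{base}. So it does so identically in $t$, and Lemma \ref{shift} applies.

Next we reduce to one eigenvalue. By the Chinese remainder theorem, $G$ is a product over the eigenvalues $\alpha$ of $T$. Correspondingly $S$, the algebra of invariants and the map between them are tensor products. A polynomial over a $\CC$-algebra $B$ is divisible by a monic $f\in\CC[t]$ if and only if it is so in $B[[t-\alpha]]$ for each root $\alpha$ of $f$. In that ring Lemma \ref{shift} lets us replace $\ell_{ij}$ by its truncation modulo the power of $t-\alpha$ in $f_{\min(i,j)}$. The rows with $f_i(\alpha)\neq0$ then become zero and impose no condition. So $J$ is the sum of the ideals of the same form attached to the separate eigenvalues. A factor with smaller blocks merely receives some additional valid relations. After translating $t$, we may assume that $f_i=t^{r_i}$ and $r=r_g$.

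Apply Theorem \ref{cent} to $U=V\otimes\CC[t]/t^r$, with $a=t$ and with $\omega$ the coefficient of $t^{r-1}$ in $\eps$. Then $H=G$, $U_s=V\otimes\CC[t]/t^s$ and $N_s=ns$, and $L_{ij,m}$ is the coefficient of $t^m$ in $L_{ij}(t)$. So the map from $S$ is onto. For $k\leq n$ we have $e_s(I)\leq0$, and for $k>n$
\[
e_s(I)\leq\sum_{c=1}^{k-n}\big(s-(s-r_{i_c})_+\big)\leq r_{i_1}+\dots+r_{i_{k-n}} .
\]
Only $k\leq N_s+1\leq nr+1$ is needed, so the kernel lies in $J$. This proves the isomorphism.

For the last statement it is enough to treat the image of $J$ in a graded quotient of $S$. Keep an eigenvalue with a block of size $r$, translated to $0$, and set all variables to zero except the coefficients of its $\ell_{gg}(t)=\ell_0+\dots+\ell_{r-1}t^{r-1}$. The image $\bar J$ is generated by the coefficients of $t^m$ in $\ell_{gg}(t)^k$ with $m<r(k-n)$. Give $\ell_m$ the positive weight $r-m$. These generators have weights $kr-m\geq nr+1$. For $n<k\leq nr+1$ the exponent $m=r(k-n)-1$ lies between $0$ and $k(r-1)$, so its coefficient is non-zero. It has degree $k$ and the least possible weight, hence it does not lie in $(\ell_0,\dots,\ell_{r-1})\bar J$. A generator of degree $k$ is therefore needed.
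\end{proof}

\begin{remark}
For $T=0$ we have $f_i=t$ and $r=1$, and only the relations $P_{n+1}=0$ remain. For $n=g=1$ and $f_1=t^2$ the algebra is $\CC[\ell_0,\ell_1]/(\ell_0^2,\ell_0\ell_1,\ell_1^3)$, and the cubic relation does not follow from $P_2$.

If all $f_i=t^r$ and $r\to\infty$, the $\ell_{ij}(t)$ become power series. By Lemma \ref{shift} every relation then follows from $P_{n+1}=0$. This recovers, over $\CC$, the anticommuting form of the theorem of \cite{LS1}.
\end{remark}

\section{Characters, Dual Pairs and Jets}\label{apps}

\subsection{A Product Formula}

\begin{theorem}\label{char}
Let $x_i$ record the degree in $\psi_i$, and let $c_j$ be the number of $i$ with $\deg f_i\geq j$. The Hilbert series of $\Lambda(V\otimes W)^G$ is
\[
\prod_{j=1}^{\deg f_g}\chi(x_{g-c_j+1},\dots,x_g),
\]
and its dimension is
\[
\prod_{j=1}^{\deg f_g}\ \prod_{1\leq u\leq v\leq c_j}\frac{2n+u+v}{u+v}.
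\]
\end{theorem}

\begin{proof}
The chains $f_1\mid\dots\mid f_g$ with given degrees form an affine space, whose coordinates are the coefficients of the monic polynomials $f_i/f_{i-1}$, with $f_0=1$. The algebras $S$ and $\Lambda(V\otimes W)$ can be held fixed over it. In each multidegree the invariants are the common kernel of the operators $x\otimes t^m$, with $x\in\mathfrak{sp}(V)$ and $m<\deg f_g$. These vary polynomially, so the dimension of the invariants is upper semicontinuous. By Theorem \ref{main} the invariants are also the image of a linear map which varies polynomially, so their dimension is lower semicontinuous. It is therefore constant.

When $f_g$ has distinct roots, $G$ is a product of copies of $\Sp(V)$. The $j$-th copy acts on one vector for each $i$ with $\deg f_i\geq j$. Now use Theorem \ref{base} and Weyl's dimension formula.
\end{proof}

\subsection{A Non-Reductive Dual Pair}

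Give $E=W\oplus W^*$ its natural symplectic form $\omega$, for which $a=T\oplus T^*$ is self-adjoint. As in \cite{Th}, $V\otimes E$ is an orthogonal space with spin representation $\Lambda(V\otimes W)$. Its orthogonal Lie algebra contains the commuting subalgebras
\[
\mathfrak g=\mathfrak{sp}(V)\otimes\CC[a],\qquad
\mathfrak h=\{1\otimes y:\ y\in\mathfrak{sp}(E),\ ya=ay\}.
\]
The elements of $\mathfrak g$ are traceless on $V\otimes W$, so their spin action is the derivative of the action of $G$.

\begin{theorem}\label{howe}
The unital subalgebras of $\End\Lambda(V\otimes W)$ generated by $\mathfrak g$ and by $\mathfrak h$ are each the commutant of the other.
\end{theorem}

\begin{proof}
We follow Howe's deduction of duality from invariant theory \cite{H}. The endomorphism algebra is the Clifford algebra of $V\otimes E$. Its associated graded algebra is $\Lambda(V\otimes E)$, and $\Lambda^2(V\otimes E)$ is the orthogonal Lie algebra. The leading term of an element commuting with $\mathfrak g$ or $\mathfrak h$ is an invariant. By induction on the degree, it is enough to show that the $\mathfrak g$ invariants in $\Lambda(V\otimes E)$ are generated by $\mathfrak h$, and the $\mathfrak h$ invariants by $\mathfrak g$.

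By Theorem \ref{main} for $(E,a)$, the $\mathfrak g$ invariants are generated by the centralizer of $\mathfrak g$ in the orthogonal Lie algebra. An operator commuting with $\mathfrak{sp}(V)\otimes1$ has the form $1\otimes y$, and it commutes with $\mathfrak{sp}(V)\otimes a$ exactly when $ya=ay$. So this centralizer is $\mathfrak h$.

As an $\mathfrak h$ module, $V\otimes E$ is $2n$ copies of $E$, and the centralizer of $a$ in $\Sp(E)$ is connected. Apply Theorem \ref{cent}, with all $r_i=r$, to the nilpotent part of $a$ on each generalized eigenspace. The projections to these spaces are polynomials in $a$. So the invariants are generated by the $\omega(a^m\psi_i,\psi_j)$, $1\leq i,j\leq2n$, and these span $S^2V\otimes\CC[a]=\mathfrak g$.
\end{proof}

\subsection{Commuting Vectors}

Let $g\geq2n$, and let $Y$ be the variety of skew symmetric $g\times g$ matrices of rank at most $2n$. Write a jet of order $r-1$ as $z(t)=z_0+\dots+z_{r-1}t^{r-1}$. The \emph{principal component} $Y_r$ is the closure of the set of jets of $Y$ for which $z_0$ has rank $2n$.

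\begin{theorem}\label{jets}
The ring $\CC[Y_r]$ is the ring of $\Sp(V\otimes\CC[t]/t^r)$ invariants of $g$ commuting vectors in $V\otimes\CC[t]/t^r$. In particular $Y_r$ is normal. Its prime ideal is generated by the coefficients of $t^m$, $m<r(k-n)$, in the principal $2k\times2k$ Pfaffians of $z(t)$, for $n<k\leq nr+1$. Its Hilbert series is the $r$-th power of that of $Y$.
\end{theorem}

\begin{proof}
Substitute $z_{ij}(t)=\eps(v_i(t),v_j(t))$ modulo $t^r$. This map, the invariants and the ideal of the stated coefficients are polynomial and functorial in $\CC^g$. So it suffices to check the presentation of the invariants on the part which is linear in each of $d$ indices, for every $d$. On that part the correspondence
\[
z_{i_1i_2,m_1}z_{i_3i_4,m_2}\cdots\ \longleftrightarrow\
\mathrm{sgn}(i_1,\dots,i_d)\,\ell_{i_1i_2,m_1}\ell_{i_3i_4,m_2}\cdots
\]
identifies the map with that of Theorem \ref{main} for $f_i=t^r$, and it turns Pfaffians into hafnians up to sign. This proves the presentation.

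The map $V^g\to Y$ restricts to a smooth surjection from the spanning tuples to the matrices of rank $2n$, so this restriction is surjective on jets. Jets of spanning tuples are dense among all jets of $V^g$. Hence the closure of the image of the map on jets is $Y_r$. A ring of invariants in a polynomial ring is integrally closed.

By Theorem \ref{char} the skew invariants have $\GL_g$ character $\chi^r$ for every $g$. Passing to commuting vectors twists the multilinear parts by the sign character. This transposes all partitions, which is a ring automorphism of symmetric functions. The character of $\CC[Y_r]$ is therefore the $r$-th power of that of $\CC[Y]$.
\end{proof}

\begin{remark}
De Negri and Sbarra observed the Hilbert series formula for $g=6$, $n=1$ and $r=2$ (\cite{DS}, Remark 4.13). Its analogue for determinantal varieties, whose first case is in \cite{GJS}, is a theorem of Xu and Zuo \cite{XZ}.
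\end{remark}

\section{Several Commuting Operators}

\begin{theorem}\label{sharp}
Let $A$ be a finite dimensional commutative $\CC$-algebra.
\begin{enumerate}
\item If $A$ is generated by one element, then $\Lambda(V\otimes W)^{\Sp(V\otimes A)}$ is generated in degree two for every finite dimensional $A$-module $W$.
\item Otherwise there is, for every $m\geq1$, an $A$-module $W$ of dimension $2m+1$ for which this algebra is not generated in degrees less than $2m+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group is connected, so we may work with $\mathfrak{sp}(V)\otimes A$. The first statement then follows from Theorem \ref{main}.

If $A$ is not generated by one element, then one of its local factors has embedding dimension at least two. So $A$ maps onto $\CC[x,y]/(x,y)^2$, and we may replace it by this quotient. Let $W=W_+\oplus W_-$, where $W_+$ and $W_-$ are the spaces of binary forms of degrees $m$ and $m-1$. Let $x$ and $y$ act as the two partial derivatives $W_+\to W_-$, and as zero on $W_-$. The algebra of invariants is graded by the degrees in $W_+$ and in $W_-$. Call the first degree minus the second the \emph{excess}.

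Let $\lambda$ be a non-zero linear form, and let $T$ be a non-zero combination of $x$ and $y$ whose directional derivative kills $\lambda$. The kernel of $T$ on $W_+$ is $\CC\lambda^m$. Consider the invariants of $\mathfrak{sp}(V)\otimes\CC[T]$. The quadratic ones are the $\eps^{-1}\otimes\sigma$ with $\sigma\in S^2W$ and $(T\otimes1)\sigma=(1\otimes T)\sigma$. If the excess is positive, then $\sigma\in S^2W_+$. The two sides of the equation lie in $W_-\otimes W_+$ and $W_+\otimes W_-$, so both vanish, and $\sigma$ is a multiple of $\lambda^m\otimes\lambda^m$. By Theorem \ref{main}, every bihomogeneous invariant of positive excess is therefore divisible by an element of $\Lambda^2(V\otimes\lambda^m)$.

Now let $F\neq0$ be a bihomogeneous invariant of $\mathfrak{sp}(V)\otimes A$ of positive excess. The last paragraph applies to $F$ for every $\lambda$. Choose $m+1$ pairwise non-proportional forms $\lambda$. Their $m$-th powers are a basis of $W_+$, and in this basis each monomial of $F$ has at least two factors from each $V\otimes\lambda^m$. So $\deg F\geq2m+2$.

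It follows that the subalgebra generated in degrees less than $2m+2$ has no component of positive excess. But the top exterior power is invariant, since $\mathfrak{sp}(V)\otimes A$ acts by traceless operators, and it has excess $2n>0$.
\end{proof}

\begin{remark}
The theorem concerns all modules over a given algebra. It does not decide which particular modules over the remaining algebras, for instance the free modules over $\CC[x,y]/(x^2,y^2)$, have invariants generated in degree two.
\end{remark}

\end{document}
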